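\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Worst-case and average Kolmogorov widths]{The gap between worst-case and
average Kolmogorov widths in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much can be lost when the Kolmogorov width of a compact set in a
Banach space is bounded below by averaging over a probability measure. For
$m\ge 2n$, the $m$-dimensional width exceeds the largest $n$-dimensional average
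width by a factor $O(1+n/\sqrt m)$, and this factor is optimal up to the square root
of its logarithm. Averaging therefore loses only a constant precisely when $m$ is at
least of order $n^2$, whereas $m=2n$ suffices in Hilbert space. As a consequence,
choosing the approximating subspace at random can double the polynomial order of
approximation.
\end{abstract}

\maketitle

\section{Introduction}

The Kolmogorov width $d_n(K)$ of a compact subset $K$ of a Banach space is the
infimum of the errors with which an $n$-dimensional subspace approximates all
points of $K$. It was introduced in \cite{Kolmogorov} and is a standard benchmark
for approximation from linear spaces. A lower bound for $d_n(K)$ has to deal with
every subspace at once. A basic way to obtain one is to put a probability measure
on $K$ and show that every subspace has a large \textsl{average} error.

Ismagilov \cite{Ismagilov} made this into a general method in Hilbert space.
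Gluskin \cite{GluskinWidths} used averaging to find the orders of widths of
finite-dimensional balls, and Malykhin \cite{Malykhin} has recently studied average
widths in connection with matrix rigidity. We write $\bar d_n(K)$ for the best lower
bound that any measure can give. By the minimax principle, this is also the error
achieved by the best \textsl{random} $n$-dimensional subspace, measured by the
largest expected distance from a point of $K$. For Monte Carlo versions of widths
and the minimax principle in this subject, see Math\'e \cite{Mathe1,Mathe2} and
Heinrich \cite{Heinrich}.

We consider the converse question: is there always a measure that detects the width,
up to constant factors in the error and in the dimension? In other words, is
$d_{Cn}(K)\le C\bar d_n(K)$ for an absolute constant $C$? In Hilbert space one has
$d_{2n}\le2\bar d_n$; the mean square version of $\bar d_n$ is there the
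semidefinite relaxation studied by Varadarajan, Venkatesh, Ye and Zhang \cite{VVYZ}.
For general Banach spaces, the best bound that we can extract from the literature is
$d_{2n}\le Cn\,\bar d_n$. It follows from Ullrich's recent comparison of
$s$-numbers with Hilbert numbers \cite{Ullrich}, by averaging over a Euclidean
sphere. We know neither a formal statement of the question in print nor an earlier
answer to it. It differs from the question of what is gained by random
\emph{measurements} (see Krieg, Novak and Ullrich \cite{KNU}), since here the point
to be approximated is completely known.

We show that the answer is negative, and we find the trade-off between error and
dimension that takes its place. For $m\ge2n$ and $R=n/\sqrt m$, the largest possible
value of $d_m(K)/\bar d_n(K)$ lies between constant multiples of
$$
\frac{1+R}{\sqrt{\log(2+R)}}\quad\text{and}\quad 1+R.
$$
The loss is thus $n^{1/2+o(1)}$ when $m$ is any fixed multiple of $n$ in this range,
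and it is bounded exactly when $m\gtrsim n^2$. The same result holds for $p$th power
averages, with $R=n/\sqrt{pm}$. We also show that the two widths of a single compact
set can decay with different polynomial orders. Two points are left unresolved: the
logarithm above, and the exact relation between the orders when the average widths
decay faster than $n^{-1/2}$.

For the upper bound, we attach to each realization of a random subspace a far point
and a functional that detects it. Pairing the functionals and points of independent
realizations gives a matrix with large diagonal and small typical entries. We bound
its rank by taking entrywise powers, a device due to Welch \cite{Welch} and developed
by Alon \cite{Alon}. For the lower bound, we use a norm built from random vectors
and a net of operators, in the tradition of Gluskin \cite{GluskinBM} and Szarek
\cite{Szarek}. The space is divided into blocks, each of which approximates most of
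the set. The main point is that blocks cannot usefully be mixed: a subspace gains
nothing from a block unless it spends on it more than half of that block's
dimension.

Section~\ref{sec:trace} contains the finite-dimensional estimates, and
Section~\ref{sec:widths} applies them to widths. Our main results are
Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}.

\section{Trace calculations in Euclidean spaces}\label{sec:trace}

All vector spaces are real. We write $|\cdot|$ for the Euclidean norm, and $\|B\|$
and $\|B\|_{\HS}$ for the Euclidean operator norm and the Hilbert--Schmidt norm of a
matrix $B$. The letters $c$ and $C$ denote positive absolute constants, which may
change from line to line.

The following is a weighted form of the inequality of \cite{Welch,Alon}.

\begin{lem}[Entrywise powers]\label{lem:powers}
Let $\nu$ be a non-negative function on a finite set $G$, and let $M$ be a
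$G\times G$ matrix of rank at most $n$. For every integer $k\ge1$,
$$
\sum_{\lam}\nu(\lam)M(\lam,\lam)^k\le
\Big(e\big(1+\tfrac nk\big)\Big)^{k/2}
\Big(\sum_{\lam,\lam'}\nu(\lam)\nu(\lam')M(\lam,\lam')^{2k}\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
Write $M(\lam,\lam')=\ip{u_\lam}{w_{\lam'}}$ with $u_\lam,w_{\lam'}\in\R^n$, and let
$B$ have entries $\sqrt{\nu(\lam)\nu(\lam')}\,M(\lam,\lam')^k$. Expanding the $k$th
power shows that the rank of $B$ is at most the number of monomials of degree $k$
in $n$ variables, which is $\binom{n+k-1}k\le(e(1+n/k))^k$. Now use
$\tr B\le(\operatorname{rank}B)^{1/2}\|B\|_{\HS}$.
\end{proof}

For the rest of this section, the coordinates of $\R^D$ are partitioned into
non-empty \textsl{blocks} indexed by a set $S$. We denote the corresponding
coordinate subspaces by $E_s$, their dimensions by $n_s$, and the orthogonal
projections onto them by $\pi_s$.

Let $H$ be a subspace of $\R^D$ with orthogonal projection $P$. The numbers
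$\tr(\pi_sP)$ are non-negative and add up to $\dim H$. We call the block $s$
\textsl{heavy} for $H$ if $\tr(\pi_sP)>n_s/2$. For $A\subset S$, we let
$$
\mc Q_A=\{Q\in\R^{D\times D}\colon \|Q\|\le2\text{ and }\tr(\pi_sQ)=0
\text{ for all }s\notin A\}.
$$

\begin{lem}[Traceless extensions of the identity]\label{lem:traceless}
If $A$ contains every block that is heavy for $H$, then there exists
$Q\in\mc Q_A$ such that $Qy=y$ for all $y\in H$.
\end{lem}

\begin{proof}
For $s\notin A$, let $\ell_s=\tr(\pi_sP)$ and $c_s=\ell_s/(n_s-\ell_s)\in[0,1]$. Set
$$
Q=P-\sum_{s\notin A}c_s\pi_s(I-P).
$$
Then $Q$ fixes $H$ pointwise and $\|Q\|\le2$. For $s\notin A$, we have
$\tr(\pi_sQ)=\ell_s-c_s(n_s-\ell_s)=0$.
\end{proof}

We need two standard tail estimates. The first is Hoeffding's inequality. The second
is the Hanson--Wright inequality, in the form of \cite[Theorem 1.1]{RV}.

\begin{lem}[Hoeffding; Hanson and Wright]\label{lem:tails}
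Let $g$ be uniformly distributed on $\{-1,1\}^D$. For $w\in\R^D$,
$B\in\R^{D\times D}$ and $\tau>0$,
\begin{align*}
\PP\big(|\ip gw|>\tau\big)&\le2\exp\big(-\tau^2/(2|w|^2)\big),\\
\PP\big(|\ip g{Bg}-\tr B|>\tau\big)&\le
2\exp\big(-c\min\{\tau^2/\|B\|_{\HS}^2,\ \tau/\|B\|\}\big).
\end{align*}
\end{lem}

We now construct a family of sign vectors with the property that, for each
$Q\in\mc Q_A$, some member behaves as though it had been drawn after $Q$ was
chosen.

\begin{lem}[Existence of generic sign vectors]\label{lem:generic}
There is an absolute constant $C_0\ge4$ for which the following holds. Let $\mc A$
be a non-empty family of subsets of $S$, let $v=\log(2D|\mc A|)$, and suppose that
$n_s\ge v$ for all $s$. Put $\eta_s=C_0\sqrt{v/n_s}$. Then there exist a finite set
$\Om$, sets $A_\om\in\mc A$ and vectors $g_\om\in\{-1,1\}^D$ for $\om\in\Om$, such
that
$$
a_{s,\om}=\frac{\pi_sg_\om}{n_s}\quad\text{and}\quad
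z_\om=\sum_{s\notin A_\om}\pi_sg_\om
$$
have the following properties:
\begin{enumerate}
\item\label{it:incoherent}
$|\ip{z_\om}{a_{s,\om'}}|\le\eta_s$ for all $s\in S$ and all $\om\ne\om'$;
\item\label{it:generic}
for every $A\in\mc A$ and $Q\in\mc Q_A$, there exists $\om\in\Om$ such that
$|\ip{z_\om}{Qa_{s,\om'}}|\le\eta_s$ for all $s\in S$ and all $\om'\in\Om$,
including $\om'=\om$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=4D^3$ and let $\Om$ be the disjoint union of sets $\Om_A$, $A\in\mc A$, each
of size $N$. Set $A_\om=A$ for $\om\in\Om_A$. Choose the $g_\om$ independently and
uniformly. We note that $|a_{s,\om}|=n_s^{-1/2}$, $|z_\om|\le\sqrt D$ and
$|\Om|^2|S|\le e^{7v}$. The argument has three steps.

\smallskip\noindent(a) \emph{A single pairing.}
Suppose that $\|Q\|\le2$ and $\om\ne\om'$. Since $|Qa_{s,\om'}|^2\le4/n_s$,
Hoeffding's inequality shows that, conditionally on $g_{\om'}$, the event
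\begin{equation}\label{eq:spoil}
|\ip{z_\om}{Qa_{s,\om'}}|>\eta_s/2
\end{equation}
has probability at most $2\exp(-C_0^2v/32)$.

Suppose instead that $\om'=\om\in\Om_A$ and $Q\in\mc Q_A$. Then
$n_s\ip{z_\om}{Qa_{s,\om}}=\ip{g_\om}{Bg_\om}$, where
$B=\sum_{s'\notin A}\pi_{s'}Q\pi_s$. If $s\in A$, the diagonal of $B$ vanishes. If
$s\notin A$, then $\tr B=\tr(\pi_sQ)=0$. In both cases, $\|B\|\le2$ and
$\|B\|_{\HS}^2\le4n_s$. We apply the Hanson--Wright inequality with
$\tau=\frac12C_0\sqrt{vn_s}$. As $n_s\ge v$ and $C_0\ge4$, it shows that
\eqref{eq:spoil} has probability at most $2\exp(-cC_0v/4)$.

Since $v\ge\log2$, we can fix the absolute constant $C_0$ so that both of these
bounds are at most $e^{-7v-6}$. Taking $Q=I$ in the first of them, we see that
property \eqref{it:incoherent} fails with probability at most $e^{-6}$.

\smallskip\noindent(b) \emph{A single matrix.}
Fix $A\in\mc A$ and $Q\in\mc Q_A$. Say that $\om'$ \textsl{spoils} $\om$ if
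\eqref{eq:spoil} holds for some $s$. We claim that the probability that every
$\om\in\Om_A$ is spoiled is at most $e^{-N}$.

On this event, select for each $\om\in\Om_A$ an element $\phi(\om)\in\Om$ that
spoils it. Form a graph on $\Om_A$ by joining $\om$ to $\phi(\om)$ whenever
$\phi(\om)\in\Om_A\setminus\{\om\}$. No subgraph has more edges than vertices, so
every subgraph has a vertex of degree at most 2, and the graph is 3-colourable.
Taking a largest colour class, we obtain a set $U\subset\Om_A$ with $|U|\ge N/3$
such that each $\om\in U$ is spoiled by an element of
$\{\om\}\cup(\Om\setminus U)$.

Now fix a set $U\subset\Om_A$ and condition on $(g_{\om'})_{\om'\notin U}$. For
$\om\in U$, the event that $\om$ is spoiled by an element of
$\{\om\}\cup(\Om\setminus U)$ then depends only on $g_\om$. These events are
therefore conditionally independent. By (a), each has conditional probability at
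most $|\Om||S|e^{-7v-6}\le e^{-6}$. Summing over the possible sets $U$ gives the
bound $2^Ne^{-2N}\le e^{-N}$, as claimed.

\smallskip\noindent(c) \emph{All matrices.}
The set $\mc Q_A$ is a ball of radius 2, for the operator norm, in a space of
dimension at most $D^2$. It therefore contains a $D^{-1/2}$-net with at most
$(1+4\sqrt D)^{D^2}\le e^{2D^3}$ elements. Also $|\mc A|\le2^D\le e^{D^3}$. By (b),
outside an event of probability at most $e^{3D^3-N}\le e^{-1}$, there is an unspoiled
$\om\in\Om_A$ for every $A$ and every $Q$ in the corresponding net. Changing $Q$ by
at most $D^{-1/2}$ in norm changes $\ip{z_\om}{Qa_{s,\om'}}$ by at most
$n_s^{-1/2}\le\eta_s/2$. Hence property \eqref{it:generic} holds outside this event.
As $e^{-6}+e^{-1}<1$, some choice of the $g_\om$ has both properties.
\end{proof}

\section{Worst-case and average widths}\label{sec:widths}

Let $K$ be a non-empty compact subset of a Banach space $X$, and write
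$d(x,H)=\inf_{y\in H}\|x-y\|$. For $1\le p<\infty$, define
\begin{align*}
d_n(K)&=\inf_{\dim H\le n}\ \max_{x\in K}d(x,H),\\
\bar d_{n,p}(K)&=\sup_\mu\ \inf_{\dim H\le n}
\Big(\int d(x,H)^p\,d\mu(x)\Big)^{1/p}.
\end{align*}
Here $H$ ranges over linear subspaces of $X$, and $\mu$ over finitely supported
probability measures on $K$. Allowing all Borel probability measures gives the same
value, because the functions $d(\cdot,H)$ are 1-Lipschitz. The quantity $\bar d_n$
of the introduction is $\bar d_{n,1}$, and
$\bar d_{n,1}\le\bar d_{n,p}\le d_n$.

We begin with the form of the minimax principle that we need. A \textsl{random
subspace} will always take only finitely many values.

\begin{lem}[Random subspaces]\label{lem:minimax}
Let $F$ be a finite subset of $X$ and let $\delta>0$. Consider the statement that
there is a random subspace $H$ of dimension at most $n$ with
$$
\E\,d(x,H)^p\le\delta^p\quad\text{for all }x\in F.
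$$
This statement implies $\bar d_{n,p}(F)\le\delta$, and it holds whenever
$\bar d_{n,p}(F)<\delta$.
\end{lem}

\begin{proof}
For the first assertion, integrate with respect to $\mu$ and exchange the two
averages. For the second, let $\mc C\subset\R^F$ be the convex hull of the vectors
$(d(x,H)^p)_{x\in F}$ with $\dim H\le n$. If the statement fails, then $\mc C$ is
disjoint from the open convex set
$\mc O=\{y\colon y_x<\delta^p\text{ for all }x\}$. So there is a non-zero
$\mu\in\R^F$ with $\inf_{\mc C}\ip\mu\cdot\ge\sup_{\mc O}\ip\mu\cdot$. Finiteness of
the supremum forces $\mu\ge0$. Normalizing $\mu$ to be a probability measure, we get
$\int d(x,H)^p\,d\mu\ge\delta^p$ for every $H$. Thus $\bar d_{n,p}(F)\ge\delta$.
\end{proof}

Since $x\mapsto(\E\,d(x,H)^p)^{1/p}$ is a seminorm dominated by the norm, the lemma
implies that $\bar d_{n,p}$, like $d_n$, is unchanged on passing to the closed
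absolutely convex hull. The sets constructed below may therefore be taken to be
convex and symmetric.

For comparison, we record what the classical maximal volume argument gives in
Hilbert space. It is not used later.

\begin{lem}[The Hilbert space case]\label{lem:hilbert}
If $X$ is a Hilbert space and $m\ge n$, then
$d_m(K)\le\frac{m+1}{m+1-n}\,\bar d_{n,1}(K)$.
\end{lem}

\begin{proof}
We may assume that $d_m(K)>0$. Choose $x_0,\dots,x_m\in K$ spanning a parallelepiped
of maximal volume. Each $x_i$ is at distance at least $d_m(K)$ from the span of the
others. Hence the dual basis $(x_i^*)$ of their span $V$ satisfies
$\|x_i^*\|\le1/d_m(K)$. If $\dim H\le n$, and $P_V,P_H$ are the orthogonal
projections, then
$$
m+1-n\le\tr\big(P_V(I-P_H)\big)=\sum_i\ip{(I-P_H)x_i}{x_i^*}
\le\frac{\sum_id(x_i,H)}{d_m(K)}.
$$
Take $\mu$ to be uniform on the $x_i$.
\end{proof}

The next lemma supplies all of our examples.

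\begin{lem}[Sets that only random subspaces approximate]\label{lem:example}
There are absolute constants $c_1\in(0,1)$ and $C_1$ with the following property.
Let $1\le n\le m$ and $T\ge1$ be integers, and suppose that
$$
u:=\frac mn\log(eT)+\log m\le c_1n.
$$
Then there are a finite-dimensional normed space $X$ and a finite subset $K$ of its
unit ball such that
\begin{enumerate}[(a)]
\item\label{it:dim} $K$ lies in a subspace of dimension $2m$;
\item\label{it:near} $\bar d_{j,p}(K)\le C_1\sqrt{u/j}+T^{-1/p}$ for all $j\ge n$
and $p\ge1$;
\item\label{it:far} $d_m(K)\ge\frac14$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mc N=\{n,2n,4n,\dots\}\cap[1,m]$. For $b\in\mc N$, put
$q_b=\lceil2m/b\rceil\le3m/b$, and take a collection $S_b$ of $Tq_b$ blocks of
dimension $b$. Add one further block, labelled $0$, of dimension $2m$. These blocks
make up $\R^D$, where $D\le2m+3mT|\mc N|\le5m^2T$.

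Let $\mc A$ consist of the sets of blocks that do not contain $0$ and that contain
exactly $q_b$ members of each $S_b$. Then
$$
|\mc A|=\prod_{b\in\mc N}\binom{Tq_b}{q_b}\le(eT)^{6m/n},
\quad\text{so that}\quad v=\log(2D|\mc A|)\le9u.
$$
With $c_1=1/(36C_0^2)$, Lemma~\ref{lem:generic} applies, and
$\eta_0\le\eta_s\le\frac12$ for every block $s$. Using the vectors that it provides,
let
$$
W=\big\{w\in\R^D\colon|w|\le2\sqrt D\text{ and }
|\ip w{a_{s,\om}}|\le\eta_s\text{ for all }s,\om\big\}.
$$
This is a compact symmetric neighbourhood of the origin. We let $X$ be $\R^D$ with
the norm
$$
\|y\|_X=\max\Big\{\max_{\om\in\Om}|\ip{z_\om}y|,\ \max_{w\in W}|\ip wy|\Big\},
$$
and we set $K=\{a_{0,\om}\colon\om\in\Om\}$. By definition,
\begin{equation}\label{eq:one}
\ip{z_\om}{a_{s,\om}}=1\quad\text{whenever }s\notin A_\om,
\end{equation}
and in particular when $s=0$. Together with
Lemma~\ref{lem:generic}\eqref{it:incoherent}, this gives $\|a_{0,\om}\|_X=1$. As
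$K\subset E_0$, assertion \eqref{it:dim} holds.

\smallskip\noindent\emph{Proof of} \eqref{it:near}.
Let $s\notin A_\om$ and $y=a_{0,\om}-a_{s,\om}$. By \eqref{eq:one},
$\ip{z_\om}y=0$. The pairing of $y$ with any other $z_{\om'}$, or with any element of
$W$, has absolute value at most $\eta_0+\eta_s$. Hence
\begin{equation}\label{eq:near}
d(a_{0,\om},E_s)\le2\eta_s\quad\text{whenever }s\notin A_\om.
\end{equation}
In view of \eqref{it:dim}, we may assume that $n\le j<2m$. Let $b$ be the largest
element of $\mc N$ not exceeding $j$, so that $b\ge j/4$. Choose $s$ uniformly from
$S_b$. For each $\om$, the event $s\in A_\om$ has probability $1/T$, and on this
event we use $d(a_{0,\om},E_s)\le1$. Otherwise \eqref{eq:near} applies. So
$$
\big(\E\,d(a_{0,\om},E_s)^p\big)^{1/p}\le2C_0\sqrt{v/b}+T^{-1/p}
\le12C_0\sqrt{u/j}+T^{-1/p},
$$
and Lemma~\ref{lem:minimax} gives \eqref{it:near}.

\smallskip\noindent\emph{Proof of} \eqref{it:far}.
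Let $\dim H\le m$. The block $0$ is not heavy for $H$, since it has dimension $2m$.
At most $2m/b\le q_b$ blocks of $S_b$ are heavy. The heavy blocks are therefore
contained in some $A\in\mc A$. Let $Q\in\mc Q_A$ be given by
Lemma~\ref{lem:traceless}, and let $\om$ be given by
Lemma~\ref{lem:generic}\eqref{it:generic} for this $Q$. Since
$|Q^{\mathsf T}z_\om|\le2\sqrt D$, the choice of $\om$ ensures that
$Q^{\mathsf T}z_\om\in W$. Consequently the functional
$$
f(y)=\ip{z_\om}y-\ip{Q^{\mathsf T}z_\om}y=\ip{z_\om}{y-Qy}
$$
has norm at most 2 on $X$. It vanishes on $H$, and by \eqref{eq:one} we have
$f(a_{0,\om})\ge1-\eta_0\ge\frac12$. Thus $d(a_{0,\om},H)\ge\frac14$.
\end{proof}

Let $\gamma_p(m,n)$ denote the least constant $\gamma$ such that
$d_m(K)\le\gamma\,\bar d_{n,p}(K)$ for every compact subset $K$ of every Banach
space.

\begin{thm}[Comparison of widths: error against dimension]\label{thm:main}
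Let $1\le p<\infty$ and let $m\ge n\ge1$ be integers. Suppose that $m\ge2n$ or that
$p\ge2$, and put $R=n/\sqrt{pm}$. Then
$$
c\,\frac{1+R}{\sqrt{\log(2+R)}}\le\gamma_p(m,n)\le36(1+R),
$$
where $c>0$ is an absolute constant. In particular, for fixed $p$ and any sequence
$m(n)\ge2n$, the constants $\gamma_p(m(n),n)$ are bounded if and only if
$\inf_nm(n)/n^2>0$.
\end{thm}

\begin{proof}
The last assertion is immediate from the two inequalities, which we prove in turn.

\smallskip\noindent\emph{The upper bound.}
Fix $\delta>\bar d_{n,p}(K)$ and a finite set $F\subset K$, and write
$\Delta=d_m(F)$. It suffices to show that $\Delta\le36(1+R)\delta$, because
$d_m(K)\le d_m(F)+\epsilon$ when $F$ is an $\epsilon$-net of $K$. We may assume that
$\Delta>2\delta$. Put
$$
r=\lfloor m/n\rfloor\quad\text{and}\quad k=\lfloor pr/2\rfloor.
$$
Our hypothesis gives $k\ge1$. Hence $k\ge pr/4\ge pm/(8n)$, that is, $n/k\le8R^2$.

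Let $H_1,\dots,H_r$ be independent copies of the random subspace that
Lemma~\ref{lem:minimax} provides for $F$ and $\delta$. Let $(\Lambda,\nu)$ be the
finite probability space of outcomes $\lam=(H_1,\dots,H_r)$. The space
$H_1+\dots+H_r$ has dimension at most $m$. By the definition of $\Delta$ and the
Hahn--Banach theorem, we can choose, for each $\lam$, a point $x_\lam\in F$ and a
functional $f_\lam$ of norm 1 such that
$$
f_\lam|_{H_1+\dots+H_r}=0\quad\text{and}\quad f_\lam(x_\lam)\ge\Delta.
$$
For any fixed $x\in F$, we have $|f_\lam(x)|\le d(x,H_i)$ for each $i$. By
independence,
$$
\E\,|f_\lam(x)|^{pr}\le\prod_{i=1}^r\E\,d(x,H_i)^p\le\delta^{pr}.
$$
Since $2k\le pr$, it follows that
\begin{equation}\label{eq:offdiag}
\sum_{\lam,\lam'}\nu(\lam)\nu(\lam')f_\lam(x_{\lam'})^{2k}\le\delta^{2k}.
\end{equation}

We now use the average width a second time, with $\mu$ equal to the distribution of
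$x_\lam$. This gives a fixed subspace $H$ of dimension at most $n$ with
$\E\,d(x_\lam,H)^p\le\delta^p$. By Markov's inequality, the set
$G=\{\lam\colon d(x_\lam,H)\le2\delta\}$ satisfies $\nu(G)\ge\frac12$. For
$\lam\in G$, choose $h_\lam\in H$ with $\|x_\lam-h_\lam\|\le2\delta$. Define
$$
M(\lam,\lam')=f_\lam(h_{\lam'})\qquad(\lam,\lam'\in G).
$$
This matrix has rank at most $n$, and its diagonal entries are at least
$\Delta-2\delta$. By \eqref{eq:offdiag} and the triangle inequality, its norm in
$L^{2k}(G\times G,\nu\otimes\nu)$ is at most $3\delta$. Lemma~\ref{lem:powers} now
yields
$$
\tfrac12(\Delta-2\delta)^k\le\big(e(1+8R^2)\big)^{k/2}(3\delta)^k.
$$
Therefore $\Delta\le\big(2+6\sqrt e\,\sqrt{1+8R^2}\big)\delta\le36(1+R)\delta$.

\smallskip\noindent\emph{The lower bound.}
The Euclidean unit ball of $\R^{m+1}$ has $d_m=1$ and $\bar d_{n,p}\le1$, so that
$\gamma_p(m,n)\ge1$. We may therefore assume that $R$ exceeds a large absolute
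constant. Set $T=\lceil R^p\rceil$ and $L=pm/n\ge2$. Then $n=LR^2$ and
$m\le L^2R^2$. The quantity $u$ of Lemma~\ref{lem:example} thus satisfies
$$
u\le CL\log R+2\log L+2\log R\le CL\log R=Cn\,\frac{\log R}{R^2}.
$$
For large $R$ this is at most $c_1n$. Applying the lemma with $j=n$, we obtain a
finite set $K$ with
$$
d_m(K)\ge\frac14\quad\text{and}\quad
\bar d_{n,p}(K)\le C\,\frac{\sqrt{\log R}}R+\frac1R.
$$
This proves the lower bound.
\end{proof}

The extremal sets in the theorem change with $n$. The next corollary shows that the
gap is also visible in the asymptotic behaviour of a single set.

\begin{cor}[Comparison of widths: orders of decay]\label{cor:rates}
Let $\alpha>0$ and $1\le p<\infty$.
\begin{enumerate}
\item\label{it:rateupper}
If $K$ is a compact subset of a Banach space and $\bar d_{n,p}(K)=O(n^{-\alpha})$,
then $d_n(K)=O(n^{-\beta})$, where $\beta=\max\{\frac\alpha2,\alpha-\frac12\}$.
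\item\label{it:ratelower}
Let $\theta=\max\{\frac12,\frac{2\alpha}{2\alpha+1}\}$. There exist a compact subset
$K$ of a separable reflexive Banach space and constants $c',C'>0$ such that, for all
$n\ge2$,
$$
\bar d_{n,p}(K)\le C'n^{-\alpha}(\log n)^\alpha\quad\text{and}\quad
d_n(K)\ge c'n^{-\theta\alpha}(\log n)^{-\alpha}.
$$
\end{enumerate}
\end{cor}

Since $\theta<1$, the two orders can differ for every $\alpha$. Applying
\eqref{it:ratelower} with exponents slightly larger than $\alpha$ shows that the
exponent $\beta=\alpha/2$ in \eqref{it:rateupper} is optimal for $\alpha\le\frac12$.
For $\alpha>\frac12$, it shows that $\beta$ cannot be increased by more than
$1/(4\alpha+2)$.

\begin{proof}
For \eqref{it:rateupper}, bound $d_m(K)$ for $m\ge4$ by Theorem~\ref{thm:main}, once
with $n=\lfloor\sqrt m\rfloor$ and once with $n=\lfloor m/2\rfloor$.

In the proof of \eqref{it:ratelower}, constants may depend on $\alpha$ and $p$. Let
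$$
m_i=2^i,\qquad n_i=\lceil i\,m_i^\theta\rceil,\qquad T_i=\lceil m_i^p\rceil,
$$
and let $u_i$ be the corresponding value of $u$ in Lemma~\ref{lem:example}. Then
$1\le u_i\le Cm_i^{1-\theta}$ for large $i$. As $\frac12\le\theta<1$, there is an
$i_0$ such that these bounds, as well as $n_i\le m_i$ and $u_i\le c_1n_i$, hold for
all $i\ge i_0$. For these $i$, let $X_i$ be the space given by the lemma, and let
$K_i\subset X_i$ be the set given by the lemma, multiplied by $n_i^{-\alpha}$. We
claim that
\begin{equation}\label{eq:piece}
\bar d_{j,p}(K_i)\le Cj^{-\alpha}\quad\text{for all }i\ge i_0\text{ and }j\ge1.
\end{equation}
If $j<n_i$, this holds because $K_i$ lies in the ball of radius $n_i^{-\alpha}$. If
$j\ge2m_i$, the left side is zero. In the remaining range,
$T_i^{-1/p}\le1/m_i\le2\sqrt{u_i/j}$, so that
$$
j^\alpha\,\bar d_{j,p}(K_i)\le Cn_i^{-\alpha}u_i^{1/2}j^{\alpha-1/2}.
$$
For $\alpha\le\frac12$, the right side is bounded because $u_i\le n_i\le j$. For
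$\alpha>\frac12$, it is at most a constant times $m_i$ raised to the power
$$
-\theta\alpha+\tfrac12(1-\theta)+\alpha-\tfrac12
=\alpha-\theta\big(\alpha+\tfrac12\big)=0.
$$
This establishes \eqref{eq:piece}.

Let $X$ be the $\ell_2$-sum of the $X_i$ and let $K=\{0\}\cup\bigcup_{i\ge i_0}K_i$.
The space $X$ is separable and reflexive, and $K$ is compact. The coordinate
projection onto $X_i$ has norm 1, so $d_{m_i}(K)\ge n_i^{-\alpha}/4$. By monotonicity
of widths, this gives the stated lower bound.

Finally, let $j\ge2$ and let $\mu$ be a finitely supported probability measure on
$K$. The sets $K_i$ with $n_i\ge j$ lie within $j^{-\alpha}$ of the origin. There
are at most $2\log_2j$ other indices $i$, since $n_i\ge2^{i/2}$. For each of these
with $\mu(K_i)>0$, apply \eqref{eq:piece} to the normalized restriction of $\mu$ to
$K_i$. The sum $H$ of the resulting subspaces has dimension at most $2j\log_2j$ and
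satisfies
$$
\Big(\int d(x,H)^p\,d\mu(x)\Big)^{1/p}\le Cj^{-\alpha}.
$$
Taking $j=\lfloor n/(2\log_2n)\rfloor$ for large $n$ gives the stated upper bound.
\end{proof}

\end{document}
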